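\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\an}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A short proof of the propagation of chaos for quasi-solutions and for the incompressible Euler dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of de Suzzoni's theorem that the Fourier modes of a generic quasi-solution on a large torus are asymptotically Gaussian. We then do the same for her theorem on full solutions to the incompressible Euler equation. The main tools are Wick's formula and Cauchy's estimates.
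\end{abstract}

\section{Introduction}

This note is about propagation of chaos for nonlinear waves on a torus of large size $L$.

Start from a datum with independent Gaussian Fourier coefficients. The nonlinearity couples these coefficients at once. One asks whether their joint moments nevertheless obey Wick's formula, up to an error that vanishes as $L\to\infty$.

For the cubic Schr\"odinger equation, Deng and Hani \cite{DH} proved this on the kinetic time scale. On shorter time scales, de Suzzoni \cite{dS} obtained an error $O(L^{-d/2})$ with no assumption on the dispersion, first for the terms of the Picard expansion of a generic equation, and then for solutions to the Euler equation. We reprove both of her theorems; we know of no proof other than hers. We keep her general plan: expand the solution, apply Wick's formula, solve the Euler equation in an analytic class, and cut the expansion at an order comparable to $\ln L$. Most of the constructions used in \cite{dS} to carry out this plan turn out to be avoidable.

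The first part deals with quasi-solutions. In \cite{dS}, the expansion is indexed by trees, the trees are encoded and counted, the rank of the frequency constraints is computed for each pairing, and the pairings are sorted by means of maximal zero-sum partitions. Here each Picard term has a single kernel, bounded by one induction, and the only fact needed about the constraints is that the frequencies on a forest are determined by the others. Spanning trees are a standard tool for Feynman graphs; in wave turbulence, see Lukkarinen and Spohn \cite{LS} and the discussion in \cite{BC}. The principle that only graphs made of two-vertex components survive is that of Breuer and Major \cite{BM}.

The second part deals with the Euler equation, and rests on two observations.

The first is that the Euler nonlinearity, pressure included, obeys Cauchy's estimate in the plain supremum norm on complex strips (Proposition \ref{prop:B}). In this norm, products need no estimate and the random datum is controlled by the mean value property. This replaces the frequency decomposition, the multiplier estimates, the weighted space-time norms and the local Sobolev embeddings of \cite[Sections 3.1--3.2]{dS}. Analytic solutions to the Euler equation are classical \cite{BB}. A short construction is given in \cite{GN}, but it uses norms that sum the moduli of the Fourier coefficients, and these lose a factor $L^{d/2}$ on our data. We borrow the use of the heat kernel from the Navier--Stokes theory for bounded data, see \cite{GIM}. The choice of the loss of width in the existence proof is Nagumo's, see \cite{Wa}, and the uniqueness argument is Ovsyannikov's iteration, see \cite{Ni}.

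The second observation is that a single pointwise inequality (Lemma \ref{lem:cut}) controls both the remainder of the expansion and the event where the datum is too large. These are treated separately in \cite[Lemmas 3.10--3.12]{dS}, by way of a further moment bound on the quasi-solution.

\subsection{Framework and results}

Let $\T=\R/2\pi\Z$, $V=(2\pi L)^d$, $\Lambda=\frac1L\Z^d$ and $\Lambda_*=\Lambda\smallsetminus\{0\}$. For $\xi\in\Lambda$, set $\hat f(\xi)=V^{-1/2}\int_{L\T^d}f(x)e^{-i\xi\cdot x}dx$. The generic equation, for $u$ with values in $\C^D$, is
\[
\partial_tu=Ku+J(u,\dots,u),
\]
where $K$ is skew-symmetric, $\widehat{Kf}(\xi)=i\omega(\xi)\hat f(\xi)$, and
\[
\widehat{J(f_1,\dots,f_N)}(\xi)=V^{-(N-1)/2}\sum_{\eta_1+\dots+\eta_N=\xi}\Psi(\eta_1,\dots,\eta_N)\big(\hat f_1(\eta_1),\dots,\hat f_N(\eta_N)\big).
\]
The maps $\Psi(\eta_1,\dots,\eta_N):(\C^D)^N\to\C^D$ are $N$-linear, of norm at most $C_\Psi\max_j\an{\eta_j}^r$, with $r\in[0,1]$. The initial datum is
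\[
a_L(x)=V^{-1/2}\sum_{k\in\Lambda_*}g_k\,\alpha_k\,e^{ik\cdot x}.
\]
The $g_k$ are standard complex Gaussian variables, independent except for the relation $g_{-k}=\bar g_k$, so that $\E(g_kg_{k'})=\mathbf 1_{k+k'=0}$. The family $\alpha_k\in\R^D$ is even and finitely supported, and may depend on $L$. We set
\[
\|\alpha\|=\sup_k|\alpha_k|+\Big(\frac1V\sum_k|\alpha_k|^2\Big)^{1/2},\qquad A_L=\sup\{\an k\;|\;\alpha_k\ne0\}.
\]
Quasi-solutions are the partial sums of the series with terms
\begin{equation}\label{picard}
u_0(t)=e^{tK}a_L,\qquad u_{n+1}(t)=\sum_{n_1+\dots+n_N=n}\int_0^te^{(t-\tau)K}J(u_{n_1}(\tau),\dots,u_{n_N}(\tau))\,d\tau .
\end{equation}

Let $\mathcal P_R$ be the set of partitions of $\{1,\dots,R\}$ into pairs, which is empty if $R$ is odd. The defect in Wick's formula is the $R$-linear form
\[
\W(X_1,\dots,X_R)=\E\Big(\prod_{l=1}^RX_l\Big)-\sum_{\mathcal O\in\mathcal P_R}\ \prod_{\{l,l'\}\in\mathcal O}\E(X_lX_{l'}).
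\]

\begin{theorem}\label{th:gen}
Let $R\ge1$, $\bn\in\N^R$, $i_1,\dots,i_R\in\{1,\dots,D\}$, $\xi_1,\dots,\xi_R\in\Lambda_*$ and $t\in\R$. Set $X_l=\hat u_{n_l}^{(i_l)}(t,\xi_l)$ and $S=(N-1)|\bn|+R$. If $S$ is odd, then $\W(X_1,\dots,X_R)=0$. If $S$ is even, then, with $C=2^NNC_\Psi$,
\[
|\W(X_1,\dots,X_R)|\le (S-1)!!\;\|\alpha\|^S\,\frac{(C|t|A_L^r)^{|\bn|}}{(2\pi L)^{d/2}} .
\]
\end{theorem}

\begin{remark}
Since $(S-1)!!=2^{-S/2}S!/(S/2)!$, this gives \cite[Theorem 1.1]{dS}. The exponent $S$ and the power of $t$ are missing from the statement printed there. Both appear in the estimate that is proved, \cite[Corollary 2.15]{dS}, and both are necessary: the left-hand side is homogeneous of degree $S$ in $\alpha$ and, if $K=0$, of degree $|\bn|$ in $t$.
\end{remark}

We turn to the Euler equation
\begin{equation}\label{euler}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \dv u=0,\qquad u(0)=u_0
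\end{equation}
on $\R^d$. As in \cite{dS}, the pressure is the one given by the Leray projection; the precise meaning is \eqref{mild} below.

Let $H_\rho$ be the Banach space of bounded holomorphic maps from the strip $\{z\in\C^d\;|\;\max_j|\mathrm{Im}\,z_j|<\rho\}$ to $\C^d$, with the supremum norm $\|\cdot\|_\rho$. We take
\[
\X=\{f\in H_2\;|\;\dv f=0\},\qquad \Y_\theta=\mathcal C([-\theta,\theta],H_1).
\]
Restriction to real points embeds these Banach spaces in $\mathcal C(\R^d,\C^d)$ and $\mathcal C([-\theta,\theta]\times\R^d,\C^d)$.

Let $a:\R^d\to\R^d$ be even, bounded and compactly supported, with $\xi\cdot a(\xi)=0$. For $\varepsilon>0$ and $L\ge2$ we take $\alpha_k=\varepsilon a(k)$. Then $a_L$ is a divergence-free trigonometric polynomial, so $a_L\in\X$.

\begin{theorem}\label{th:euler}
There is $c_0=c_0(d)>0$ such that the following holds for all $\theta\ge0$ and $A>0$ with $\theta A\le c_0$.
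\begin{enumerate}
\item[(i)] If $\|u_0\|_\X\le A$, then \eqref{euler} has a unique solution in $\Y_\theta$. The solution map is continuous. It commutes with translations, and therefore preserves periodicity.
\item[(ii)] There is $c=c(a,d)>0$ such that $\varepsilon\sqrt{\ln L}\le cA$ implies
\[
\mathbb P(\|a_L\|_\X>A)\le e^{-cA^2/\varepsilon^2}.
\]
\item[(iii)] On the event $\mathcal E=\{\|a_L\|_\X\le A\}$, let $u$ be the solution with datum $a_L$. Let $R\ge1$, $i_1,\dots,i_R\in\{1,\dots,d\}$, $\xi_1,\dots,\xi_R\in\Lambda_*$, $|t|\le\theta$, and set $X_l=\mathbf 1_{\mathcal E}\,\hat u^{(i_l)}(t,\xi_l)$. There are $c_1,C_1>0$, depending only on $a,d,R$, such that $\varepsilon\sqrt{\ln L}\le c_1A$ implies
\[
|\W(X_1,\dots,X_R)|\le C_1\,\varepsilon^RL^{-d/2}.
\]
Moreover, $\E(X_lX_{l'})=0$ whenever $\xi_l\ne-\xi_{l'}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Taking $A(\theta)=c_0/(1+\theta)$ and $\varepsilon=\varepsilon(L)$ gives \cite[Theorem 1.2]{dS}, which asserts the existence of spaces $\X$ and $\Y_\theta$ with these properties. (The subscripts $n_l$ in that statement are a misprint, and its proof takes $L\ge e^2$.) The polynomial bound on $\varepsilon(L)^{-1}$ assumed there is not needed. The constants do not depend on $\theta$, so the choice $A=c_0/\theta$ allows times up to $c_0c_1/(\varepsilon\sqrt{\ln L})$.
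\end{remark}

\subsection{Notations}

We write $\an x=(1+|x|^2)^{1/2}$, which is subadditive, $v^{(i)}$ for the $i$-th component of a vector $v$, and $|\bn|=n_1+\dots+n_R$. For even $S$, the number of pairings of $S$ objects is $(S-1)!!=1\cdot3\cdots(S-1)\le S^{S/2}$. Constants implicit in $\lesssim$ depend only on $a$, $d$ and, in Subsection \ref{sub:concl}, on $R$.

By Wick's formula \cite[Theorem 1.28]{Ja} we mean that $\W$ vanishes on any family of centred random variables whose real and imaginary parts are jointly Gaussian.

\section{Asymptotic Gaussianity of the quasi-solutions}

\subsection{Kernels}

Define $m_0=1$ and $m_{n+1}=\sum_{n_1+\dots+n_N=n}m_{n_1}\cdots m_{n_N}$. The sums $y_j=\sum_{n\le j}2^{-Nn}m_n$ satisfy $y_0=1$ and $y_{j+1}\le1+(y_j/2)^N$. They therefore stay in $[1,2]$, and
\begin{equation}\label{maj}
m_n\le2^{Nn}.
\end{equation}

\begin{proposition}\label{prop:kernel}
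Let $p_n=(N-1)n+1$. There are deterministic maps $G_n(t,\cdot):\Lambda_*^{p_n}\to\C^D$ such that
\begin{gather}
\hat u_n(t,\xi)=V^{(1-p_n)/2}\sum_{k_1+\dots+k_{p_n}=\xi}G_n(t,\bk)\,g_{k_1}\cdots g_{k_{p_n}},\label{kernel}\\
|G_n(t,\bk)|\le m_n\,(NC_\Psi A_L^r|t|)^n\,|\alpha_{k_1}|\cdots|\alpha_{k_{p_n}}|.\label{kernelbound}
\end{gather}
\end{proposition}

\begin{proof}
Take $G_0(t,k)=e^{it\omega(k)}\alpha_k$ and argue by induction. If $n_1+\dots+n_N=n$, then $p_{n_1}+\dots+p_{n_N}=p_{n+1}$. Cut $\bk\in\Lambda_*^{p_{n+1}}$ into consecutive blocks $\bk_1,\dots,\bk_N$ of these lengths, and let $\eta_j$ be the sum of the entries of $\bk_j$. By \eqref{picard}, formula \eqref{kernel} holds with $G_{n+1}(t,\bk)$ equal to
\[
\sum_{n_1+\dots+n_N=n}\int_0^te^{i(t-\tau)\omega(\sum_j\eta_j)}\,\Psi(\eta_1,\dots,\eta_N)\big(G_{n_1}(\tau,\bk_1),\dots,G_{n_N}(\tau,\bk_N)\big)\,d\tau .
\]
The integrand vanishes unless all entries of $\bk$ lie in the support of $\alpha$. In that case $\an{\eta_j}\le p_{n_j}A_L\le N(n+1)A_L$, so $\Psi$ has norm at most $(n+1)NC_\Psi A_L^r$. Integrating $|\tau|^n$ cancels the factor $n+1$, and \eqref{kernelbound} follows.
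\end{proof}

\subsection{Expectations}

Let $X_1,\dots,X_R$ be as in Theorem \ref{th:gen}. By \eqref{kernel}, each monomial of $X_1\cdots X_R$ has $S$ Gaussian factors, of which $p_{n_l}$ come from $X_l$. We view a pairing $\sigma$ of these $S$ positions as a graph on $\{1,\dots,R\}$ with $S/2$ edges, allowing loops and multiple edges.

A \emph{labelling} of $\sigma$ puts frequencies $k_e$ and $-k_e$ from $\Lambda_*$ at the two ends of each edge $e$, in such a way that the list $\bk_l$ of frequencies at each vertex $l$ has sum $\xi_l$. Wick's formula for the $g_k$ reads
\begin{equation}\label{wick}
\E(X_1\cdots X_R)=\sum_\sigma I_\sigma,\qquad I_\sigma=V^{(R-S)/2}\sum_{\text{labellings of }\sigma}\ \prod_{l=1}^RG_{n_l}^{(i_l)}(t,\bk_l).
\end{equation}

\begin{proposition}\label{prop:cancel}
$\W(X_1,\dots,X_R)$ is the sum of the $I_\sigma$ over the pairings $\sigma$ with fewer than $R/2$ connected components.
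\end{proposition}

\begin{proof}
If some component is a single vertex $l$, the frequencies at $l$ cancel in pairs. As $\xi_l\ne0$, there is no labelling and $I_\sigma=0$. Discard these pairings. The others have at most $R/2$ components, with equality exactly when the components form an element of $\mathcal P_R$.

Let $\mathcal O\in\mathcal P_R$. Applying \eqref{wick} to each factor shows that $\prod_{\{l,l'\}\in\mathcal O}\E(X_lX_{l'})$ is the sum of the $I_\sigma$ over the pairings with no edge between different pairs of $\mathcal O$. Among the pairings we kept, these are the ones whose components are the pairs of $\mathcal O$. Sum over $\mathcal O$ and subtract from \eqref{wick}.
\end{proof}

\subsection{Estimates}

\begin{proposition}\label{prop:forest}
If $\sigma$ contains a forest with $f$ edges, then
\[
|I_\sigma|\le(C|t|A_L^r)^{|\bn|}\,\|\alpha\|^S\,V^{R/2-f}.
\]
\end{proposition}

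\begin{proof}
A labelling is determined by its values outside the forest. Indeed, the constraint at a leaf gives the frequency of the only forest edge that ends there; remove this edge from the forest and repeat. By \eqref{maj} and \eqref{kernelbound}, the product in \eqref{wick} has modulus at most $(C|t|A_L^r)^{|\bn|}\prod_e|\alpha_{k_e}|^2$. Bound $|\alpha_{k_e}|^2$ by $\|\alpha\|^2$ on the forest. Then sum freely over the other $S/2-f$ frequencies, each of which yields at most $V\|\alpha\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gen}]
If $S$ is odd, the sum in Proposition \ref{prop:cancel} is empty. If $S$ is even, it has at most $(S-1)!!$ terms. Each of the pairings in it has at most $(R-1)/2$ components, hence a spanning forest with $f\ge(R+1)/2$ edges. Proposition \ref{prop:forest} gives the result when $V\ge1$. When $V<1$, use the empty forest instead.
\end{proof}

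\section{Application to the incompressible Euler equation}

Since $(-\Delta)^{-1}=\int_0^\infty e^{s\Delta}ds$, we write the Leray-projected nonlinearity as
\begin{equation}\label{defB}
B(u,v)=-w-\int_0^\infty\nabla\dv e^{s\Delta}w\,ds,\qquad w=\sum_{j=1}^d\partial_j(u^{(j)}v).
\end{equation}
Here $e^{s\Delta}f(z)=\int_{\R^d}h_s(x)f(z-x)\,dx$, where $h_s$ is the heat kernel. This is an average of real translates, so it is a contraction of each $H_\rho$.

\subsection{Well-posedness on complex strips}

\begin{proposition}\label{prop:B}
There is $\kappa=\kappa(d)$ such that for all $\rho,\delta>0$ and $u,v\in H_{\rho+\delta}$, the integral in \eqref{defB} converges in $H_\rho$ and
\[
\|B(u,v)\|_\rho\le\frac\kappa\delta\,\|u\|_{\rho+\delta}\|v\|_{\rho+\delta}.
\]
\end{proposition}

\begin{proof}
For the term $w$ this is Cauchy's estimate. The integrand consists of third derivatives of $e^{s\Delta}f$, with $f=u^{(j)}v$. We may put the derivatives on $f$ and use Cauchy's estimate, or put them on $h_s$ and use $\|\nabla^3h_s\|_{L^1}\lesssim s^{-3/2}$. Hence
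\[
\int_0^\infty\|\nabla^3e^{s\Delta}f\|_\rho\,ds\lesssim\|f\|_{\rho+\delta}\int_0^\infty\min(\delta^{-3},s^{-3/2})\,ds=\frac3\delta\,\|f\|_{\rho+\delta}.\qedhere
\]
\end{proof}

As it converges in $H_\rho$, the integral in \eqref{defB} can be differentiated under the integral sign. It is curl-free, hence a gradient, and its divergence is $\int_0^\infty\partial_se^{s\Delta}\dv w\,ds=-\dv w$. Thus $\dv B(u,v)=0$. For $u_0\in\X$, any $u\in\Y_\theta$ such that
\begin{equation}\label{mild}
u(t)=u_0+\int_0^tB(u(\tau),u(\tau))\,d\tau
\end{equation}
is therefore divergence-free and satisfies \eqref{euler} classically. This is what we mean by a solution.

On trigonometric polynomials, $B$ is of the form $J$ with
\[
\Psi(\eta_1,\eta_2)(y_1,y_2)=-i(\xi\cdot y_1)\Big(y_2-\frac{\xi\cdot y_2}{|\xi|^2}\,\xi\Big),\qquad\xi=\eta_1+\eta_2,
\]
and $\Psi=0$ if $\xi=0$. So Theorem \ref{th:gen} applies with $K=0$, $D=d$, $N=2$, $r=1$ and $C_\Psi=2$.

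For any datum $u_0\in\X$, the Picard terms are $u_n(t)=t^nv_n$, where
\[
v_0=u_0,\qquad v_{n+1}=\frac1{n+1}\sum_{j+k=n}B(v_j,v_k).
\]
We set $c_0=1/(8e\kappa)$ and assume from now on that $\theta A\le c_0$.

\begin{proposition}\label{prop:series}
For every $u_0\in\X$, whatever its size, and every $n\in\N$,
\[
\|u_n\|_{\Y_\theta}\le2^{-n}A\,\big(\|u_0\|_\X/A\big)^{n+1}.
\]
\end{proposition}

\begin{proof}
We show by induction, with $m_n$ defined for $N=2$, that
\[
\|v_n\|_{2-\delta}\le m_n(e\kappa/\delta)^n\|u_0\|_\X^{n+1}\qquad\text{for all }\delta\in(0,1].
\]
This is clear for $n=0$, and follows from Proposition \ref{prop:B} for $n=1$. For $n\ge1$, let $\delta'=\frac n{n+1}\delta$. Proposition \ref{prop:B}, with loss of width $\delta-\delta'=\frac{\delta}{n+1}$, gives
\[
\|v_{n+1}\|_{2-\delta}\le\frac\kappa\delta\sum_{j+k=n}\|v_j\|_{2-\delta'}\|v_k\|_{2-\delta'}\le m_{n+1}\,\frac\kappa\delta\Big(\frac{e\kappa}{\delta'}\Big)^n\|u_0\|_\X^{n+2},
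\]
and $(\delta/\delta')^n\le e$ closes the induction. Now take $\delta=1$, and use $m_n\le4^n$ and $4e\kappa\theta\le1/(2A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler} (i)]
The series $\sum u_n$ converges absolutely in $\Y_\theta$, uniformly for $\|u_0\|_\X\le A$. By Proposition \ref{prop:B}, its sum solves \eqref{mild}. By induction, each map $u_0\mapsto v_n$ is continuous from $\X$ to $H_\rho$ for every $\rho<2$, and commutes with translations. So $u_0\mapsto\sum u_n$ is continuous and commutes with translations.

Let $u,\tilde u\in\Y_\theta$ be two solutions that agree at a time $t_0$. Set $\phi=u-\tilde u$ and $\mu=\|u\|_{\Y_\theta}+\|\tilde u\|_{\Y_\theta}$. Then $\phi(t)=\int_{t_0}^t\big(B(\phi,u)+B(\tilde u,\phi)\big)d\tau$. Applying Proposition \ref{prop:B} $n$ times with $\delta=1/(2n)$ yields
\[
\|\phi(t)\|_{1/2}\le\mu\,\frac{(2n\kappa\mu|t-t_0|)^n}{n!}\le\mu\,(2e\kappa\mu|t-t_0|)^n .
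\]
For $t$ near $t_0$, this tends to $0$ as $n\to\infty$, so $\phi(t)=0$ in $H_1$ by analytic continuation. The set of times where $u=\tilde u$ is thus open and closed in $[-\theta,\theta]$, which proves uniqueness.
\end{proof}

\subsection{The size of the initial datum}

The support of $a$ contains $O(V)$ points of $\Lambda$, and $L\ge2$. Hence
\[
\|\alpha\|\lesssim\varepsilon,\qquad A_L\lesssim1,\qquad1\le\ln V\lesssim\ln L .
\]

\begin{proposition}\label{prop:datum}
There is $b=b(a,d)>0$ such that for all $p\ge1$,
\[
\E\|a_L\|_\X^p\le V(b\varepsilon\sqrt p)^p .
\]
\end{proposition}

\begin{proof}
The value $a_L(z)$ is the average of $a_L$ over the unit polydisc centred at $z$. By Jensen's inequality and periodicity,
\[
\|a_L\|_\X^p\le\int_Q|a_L|^p,\qquad Q=[0,2\pi L]^d+i[-3,3]^d .
\]
For $z\in Q$, the vector $a_L(z)$ is a centred Gaussian with
\[
\E|a_L(z)|^2=\frac1V\sum_k|\alpha_k|^2e^{-2k\cdot\mathrm{Im}\,z}\lesssim\varepsilon^2 ,
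\]
so $(\E|a_L(z)|^p)^{1/p}\lesssim\varepsilon\sqrt p$. Integrate over $Q$, whose volume is $6^dV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler} (ii)]
Let $p=A^2/(eb\varepsilon)^2$. For $c$ small enough, the hypothesis gives $p\ge2\ln V$, and by Markov's inequality
\[
\mathbb P(\|a_L\|_\X>A)\le Ve^{-p}\le e^{-p/2}\le e^{-cA^2/\varepsilon^2}.\qedhere
\]
\end{proof}

\subsection{Conclusion}\label{sub:concl}

Let $X_1,\dots,X_R$ be as in Theorem \ref{th:euler} (iii), and set
\[
M=\lceil(R+4)\ln V\rceil,\qquad Y_l=\sum_{n<M}\hat u_n^{(i_l)}(t,\xi_l),\qquad Z=\|a_L\|_\X/A .
\]

\begin{lemma}\label{lem:cut}
Both on $\mathcal E$ and on its complement,
\[
|X_l|\le2AV^{1/2},\qquad|X_l-Y_l|\le2AV^{1/2}Z^M .
\]
\end{lemma}

\begin{proof}
Proposition \ref{prop:series} gives $|\hat u_n(t,\xi_l)|\le2^{-n}AV^{1/2}Z^{n+1}$. Since $\mathcal E=\{Z\le1\}$, the first bound follows. If $Z\le1$, then $X_l-Y_l$ is the sum of the terms with $n\ge M$. If $Z>1$, it is minus the sum of the terms with $n<M$. In either case $Z^{n+1}\le Z^M$ for every term that occurs.
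\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euler} (iii)]
Let $q=b\varepsilon\sqrt{RM}/A$. The hypothesis gives $q\lesssim c_1$, so we may assume $q\le1/e$. By Proposition \ref{prop:datum} with $p=RM$,
\[
\|Z^M\|_{L^R(\mathbb P)}\le Vq^M\le1 .
\]
By Lemma \ref{lem:cut}, all the $X_l$ and $Y_l$ then have norm at most $4AV^{1/2}$ in $L^R(\mathbb P)$. By H\"older's inequality, $\W$ is a bounded $R$-linear form on this space. Changing one argument at a time, we get
\begin{equation}\label{compare}
\begin{aligned}
|\W(X_1,\dots,X_R)-\W(Y_1,\dots,Y_R)|&\lesssim(AV^{1/2})^R\,Vq^M\\
&=(b\varepsilon\sqrt{RM})^R\,q^{M-R}\,V^{R/2+1}\lesssim\varepsilon^RV^{-1}.
\end{aligned}
\end{equation}
The last step uses $M\ge R$ and $M^{R/2}e^{-M}\lesssim e^{-M/2}\le V^{-R/2-2}$.

Next, expand $\W(Y_1,\dots,Y_R)$ by multilinearity and apply Theorem \ref{th:gen} to each term. In each of them $S=|\bn|+R\le RM$, so $(S-1)!!\le S^{R/2}(RM)^{|\bn|/2}$. Also $|t|\varepsilon\sqrt{RM}\le c_0q/b$. Hence, for some $C'=C'(a,d)$,
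\[
|\W(Y_1,\dots,Y_R)|\lesssim\varepsilon^RV^{-1/2}\sum_{\bn\in\N^R}(|\bn|+R)^{R/2}(C'q)^{|\bn|}.
\]
If $c_1$ is small enough, then $C'q\le1/2$ and the series is bounded in terms of $R$. Together with \eqref{compare}, this proves the estimate.

Finally, translating the datum by $x\in\R^d$ replaces $g_k$ with $e^{ik\cdot x}g_k$. This changes neither the law of $a_L$ nor $\|a_L\|_\X$, and by (i) it multiplies $X_lX_{l'}$ by $e^{i(\xi_l+\xi_{l'})\cdot x}$. So $\E(X_lX_{l'})=0$ unless $\xi_l+\xi_{l'}=0$.
\end{proof}

\begin{remark}
When $R$ is even, the spanning forests in the proof of Theorem \ref{th:gen} have at least $R/2+1$ edges. In view of \eqref{compare}, both theorems then hold with $L^{-d}$ in place of $L^{-d/2}$.
\end{remark}

\end{document}
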